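\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\begin{document}

\title[Lax operators and generators of finite $W$-algebras]{Lax operators and generators of the quantum finite $W$-algebras: existence and uniqueness in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

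\begin{abstract}
De Sole, Fedele and Valeri wrote the Lax operator $L(z)$ of the quantum finite $W$-algebra of $\mf{gl}_N$ as a quasideterminant of a matrix of Premet generators, and they conjectured that these generators are unique. We prove this conjecture, and we extend both existence and uniqueness to every reductive Lie algebra and every faithful irreducible representation $V$. In general the matrix of generators acquires a correction of lower Kazhdan degree. Among simple Lie algebras, the correction can be taken scalar for all nilpotent elements only for $\mf{sl}(V)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The quantum finite $W$-algebra $W(\mf g,f)$ is an associative algebra attached to a reductive Lie algebra $\mf g$ and a nilpotent element $f\in\mf g$. The case of a principal $f$ goes back to Kostant \cite{Kos78}, and the general case to Premet \cite{Pre02}. It is a filtered quantization of the transversal slice $f+U$, where $U$ is a graded complement to $[f,\mf g]$ in $\mf g$ \cite{Pre02,GG02}. The linear coordinates on the slice are given by the centralizer $\mf g^f$, and lifting them one gets a \emph{Premet map} $w:\mf g^f\to W(\mf g,f)$, whose values on a basis are PBW generators. Only the leading terms of these generators are prescribed, and it is natural to look for a condition which fixes the lower terms.

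For $\mf g=\mf{gl}_N$, explicit generators were found by Brundan and Kleshchev \cite{BK06,BK08}. De Sole, Kac and Valeri \cite{DSKV18a} introduced a Lax operator $L(z)$, a matrix of Laurent series with coefficients in $W(\mf{gl}_N,f)$, and conjectured a formula for it in terms of PBW generators. That formula was proved by De Sole, Fedele and Valeri \cite[Thm.~4.5]{DSFV20}: for a suitable $U$ there is a Premet map $w$ such that
\begin{equation}\label{eq:intro1}
L(z)=|W(z)|\,.
\end{equation}
Here $W(z)$ is a polynomial matrix whose coefficients are the generators, and $|\cdot|$ is a generalized quasideterminant. They conjectured \cite[Rem.~4.7]{DSFV20} that, once $U$ is fixed, equation \eqref{eq:intro1} determines $w$. This is not apparent from the formula: $L(z)$ is in general much smaller than $W(z)$, and it is a single Laurent series when $f$ has only one Jordan block of maximal size.

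The operator $L(z)$ was defined for every reductive $\mf g$ with a faithful representation $V$ in \cite{DSKV18b}. Brown \cite{Bro24} used variants of it to produce generators in types $B,C,D$ for even Dynkin gradings. Lu, Peng, Tappeiner, Topley and Wang \cite{LPTTW25} found presentations by shifted twisted Yangians for even $f$ in types $B,C$, and for $f$ with two Jordan blocks in type $D$. As far as we know, the uniqueness conjecture has remained open, and no analogue of \eqref{eq:intro1} was available for a general pair $(\mf g,V)$.

\medskip

We settle both questions. Let $\{u_i\}$ and $\{u^i\}$ be dual bases of $\mf g^f$ and $U$, and let $F,U^i\in\End V$ be the operators by which $f,u^i$ act. Our main result, Theorem \ref{thm:main}, says that for every reductive $\mf g$, every faithful irreducible $V$, every $f$ and every $U$ one has
\begin{equation}\label{eq:intro2}
L(z)=\Big|z+F+\sum_iw(u_i)U^i+R(w)\Big|\,,
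\end{equation}
where $w$ is a Premet map and $R$ is a matrix of noncommutative polynomials of lower Kazhdan degree. Moreover, \emph{no other Premet map satisfies the same equation}. For $\mf g=\mf{gl}(V)$ one can choose $w$ so that $R=0$, whatever $U$ is. For the subspace $U$ used in \cite{DSFV20}, equation \eqref{eq:intro2} then becomes \eqref{eq:intro1}, and the conjecture follows.

Two further theorems complete the picture. In Theorem \ref{thm:A} we take $\mf{gl}_N$ with the Dynkin grading and we drop the condition on the leading terms. The solutions of \eqref{eq:intro1} which respect the Kazhdan filtration then form a single free orbit of $GL_{r_2}\times\dots\times GL_{r_k}$, where $r_1,\dots,r_k$ are the multiplicities of the Jordan blocks of $f$, from the largest block to the smallest. In Theorem \ref{thm:sharp} we show that the term $R$ cannot be avoided: for $\mf g$ simple, it can be taken scalar for all $f$ if and only if $\mf g=\mf{sl}(V)$. We have no closed formula for $R$ in general. When $U^\perp$ is a subalgebra, as happens for the minimal nilpotent element in every type, $R$ can be taken of degree at most one in the generators (Proposition \ref{prop:linear}).

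\medskip

To prove existence we let the Casimir tensor act on a translation of the regular $W(\mf g,f)$-module. The basis we use is a version of the lift matrices of Brundan and Kleshchev \cite[Ch.~8]{BK08} and Goodwin \cite{Goo11}, and we normalize the resulting matrix in the manner of Drinfeld and Sokolov \cite{DS85}. For uniqueness, we view the leading difference of two solutions as a vector field of negative degree on the slice. The double poles of a resolvent show that this vector field is tangent to the adjoint orbits, and a version for slices of a theorem of Dixmier \cite{Dix79} forces it to vanish. Theorem \ref{thm:A} also uses Kalman's theorem on minimal realizations \cite{Kal63}, and Theorem \ref{thm:sharp} uses Kostant's characteristic identity \cite{Kos75}.

\medskip

In Section \ref{sec:2} we collect the facts we need on $W$-algebras and slices. In Section \ref{sec:3} we recall the operator $L(z)$ and state the three theorems. The existence part of Theorem \ref{thm:main} is proved in Section \ref{sec:4}, and the uniqueness part in Section \ref{sec:5}. Sections \ref{sec:6} and \ref{sec:7} contain the proofs of Theorems \ref{thm:A} and \ref{thm:sharp}, and Section \ref{sec:8} gives two examples.

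The base field is $\mb C$. The uniqueness statement for $\mf{gl}_N$ then holds over any field of characteristic $0$, since two solutions are defined over a subfield which embeds in $\mb C$.

\section{Quantum finite \texorpdfstring{$W$}{W}-algebras and transversal slices}\label{sec:2}

\subsection{Definition of $W(\mf g,f)$}

Let $\mf g$ be a reductive Lie algebra with a non-degenerate invariant symmetric bilinear form $(\cdot|\cdot)$. We identify $a\in\mf g$ with the function $(a|\cdot)$ on $\mf g$. Let $\mf h$ be a Cartan subalgebra and $\mc W$ the Weyl group.

Fix a nilpotent element $f$ and a good grading $\Gamma:\mf g=\bigoplus_{j\in\frac12\mb Z}\mf g[j]$ for it \cite{EK05}. This means that the center lies in $\mf g[0]$, that $f\in\mf g[-1]$, and that $\ad f:\mf g[j]\to\mf g[j-1]$ is injective for $j\geq\frac12$ and surjective for $j\leq\frac12$. Choose an $\mf{sl}_2$-triple $(f,h,e)$ with $h\in\mf g[0]$ and $e\in\mf g[1]$. The eigenspaces of $\frac12\ad h$ form the \emph{Dynkin grading}.

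Let $\mf l\subset\mf g[\frac12]$ be isotropic for the symplectic form $(f|[\cdot,\cdot])$, and let $\mf l'\subset\mf g[\frac12]$ be its orthogonal for that form. Put $\mf m=\mf l\oplus\mf g[\geq1]$ and $\mf n=\mf l'\oplus\mf g[\geq1]$, and
$$
Q=U(\mf g)\big/U(\mf g)\{b-(f|b)\}_{b\in\mf m}\,,\qquad W=W(\mf g,f)=Q^{\ad\mf n}\,.
$$
Let $\bar1\in Q$ be the class of $1$. The elements $u\in U(\mf g)$ with $u\bar1\in W$ form a subalgebra, on which $u\mapsto u\bar1$ is a homomorphism onto $W$. The space $Q$ is a $(U(\mf g),W)$-bimodule, and the right action of $W$ commutes with $\ad\mf n$.

\subsection{The slice}

The Kazhdan filtration $\mc F_\Delta$ of $U(\mf g)$, $Q$ and $W$ is defined by giving degree $1-j$ to $\mf g[j]$. We have $\mc F_{<0}Q=0$, $\mc F_0Q=\mb C\bar1$ and $\gr Q=\mb C[f+\mf m^\perp]$. The image of an element of $\mc F_\Delta$ in $\gr_\Delta$ is called its \emph{symbol}.

Let $U$ be a graded complement to $[f,\mf g]$ in $\mf g$. Then $U\subset\mf g[\geq0]$. Put $\mc S=f+U$ and $\mc N=\exp\mf n$. By \cite[Lem.~2.1 and Thm.~4.1]{GG02}, we have an isomorphism
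\begin{equation}\label{eq:GG}
\mc N\times\mc S\xrightarrow{\ \sim\ }f+\mf m^\perp\,,\qquad(n,s)\mapsto\Ad_ns\,,
\end{equation}
and $\gr W=(\gr Q)^{\mc N}=\mb C[\mc S]$. The argument of \cite{GG02} applies to every $\Gamma$ and $U$. Indeed, the map \eqref{eq:GG} is equivariant for contracting actions of $\mb C^\times$, and its differential $(a,u)\mapsto[a,f]+u$ at the fixed point is bijective; the lifting of invariants is recalled in Lemma \ref{lem:lift}.

We shall use two facts about $\mc S$.
\begin{enumerate}
\item[(S1)] The adjoint quotient $\mc S\to\mf h/\mc W$ is faithfully flat with irreducible fibers.
\item[(S2)] The set $\mc S_{\rm reg}$ of regular elements has complement of codimension at least $3$ in $\mc S$.
\end{enumerate}
By \eqref{eq:GG} it is enough to know them for $U=\mf g^e$. In that case (S1) is \cite[Thm.~5.4]{Pre02}. Property (S2) holds for $\mf g$ itself \cite{Vel72}, and it passes to $\mc S$ because $\mc S$ is transversal to all adjoint orbits \cite[\S7.4]{Slo80}.

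The Poisson bracket of $\gr W=\mb C[\mc S]$ is given by Dirac's formula.

\begin{lemma}\label{lem:dirac}
For $s\in\mc S$ and $a\in\mf g$ there is a unique $\tilde a\in a+U^\perp$ with $[s,\tilde a]\in U$, and
$$
\{a,b\}(s)=([s,\tilde a]|b)\qquad\text{for all }b\in\mf g\,.
$$
If $a,b\in\mf g^f$, the function $\{a,b\}-[a,b]$ on $\mc S$ vanishes to second order at $f$.
\end{lemma}
\begin{proof}
The map $\ad s:U^\perp\to\mf g/U$ is bijective, because its component $\ad f$ of lowest degree is. So $\tilde a$ exists, is unique, and depends polynomially on $s$. Also $\mf n^\perp=U\oplus[s,\mf m]$, by a dimension count.

Let $\phi,\psi$ be polynomials on $\mf g$ which are $\mc N$-invariant on $f+\mf m^\perp$ and agree with $a,b$ on $\mc S$. Then $\{a,b\}(s)=([s,d_s\phi]|d_s\psi)$. We have $d_s\phi\in a+U^\perp$ and $[s,d_s\phi]\in\mf n^\perp$, hence $d_s\phi\in\tilde a+\mf m$. Since $[s,d_s\psi]\perp\mf m$, we may replace $d_s\phi$ by $\tilde a$, and after that $d_s\psi$ by $b$. For $a,b\in\mf g^f$ we get $(\{a,b\}-[a,b])(s)=(\tilde a-a\,|\,[b,s-f])$, and both arguments vanish at $s=f$.
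\end{proof}

\subsection{Premet maps}

Fix a homogeneous basis $\{u_i\}$ of $\mf g^f$, with $u_i\in\mf g[1-\Delta_i]$, and let $\{u^i\}$ be the dual basis of $U$. The $u_i$ are coordinates on $\mc S$, of degrees $\Delta_i\geq1$.

\begin{definition}\label{def:premet}
A linear map $w:\mf g^f\to W$ is \emph{filtered} if $w(u_i)\in\mc F_{\Delta_i}W$ for all $i$. In this case we define $\gamma_w:\mc S\to\mc S$ by
$$
\gamma_w(s)=f+\sum_i\big(\gr_{\Delta_i}w(u_i)\big)(s)\,u^i\,.
$$
We call $w$ a \emph{PBW map} if $\gamma_w$ is an automorphism, and a \emph{Premet map} if $\gamma_w$ is the identity.
\end{definition}

The last notion is the one used in \cite{DSFV20}, and it depends on $U$. The notion of a PBW map does not: it says that the symbols of the $w(u_i)$ freely generate $\gr W$.

\section{The operator \texorpdfstring{$L(z)$}{L(z)} and the main results}\label{sec:3}

\subsection{Matrices and quasideterminants}

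Let $V$ be a faithful irreducible finite-dimensional $\mf g$-module. We denote by $F,U^i,A,\dots$ the operators by which $f,u^i,a,\dots$ act, but we write a point $s\in\mc S$ and its action with the same letter. Let $d$ be the largest integer with $F^d\neq0$, and let $V^d_\pm$ be the eigenspaces of $h$ of eigenvalues $\pm d$. Let $\Psi:V^d_+\to V$ be the inclusion and $\Pi:V\to V^d_-$ the projection along the other eigenspaces.

We assume that $V$ has a grading compatible with $\Gamma$ of the form
\begin{equation}\label{eq:ass}
V=\bigoplus_{j\in\frac12\mb Z,\ |j|\leq d/2}V[j]\,.
\end{equation}
This holds in both settings where $L(z)$ has been defined: for the Dynkin grading and any $V$ \cite{DSKV18b}, and for any good grading of $\mf{gl}(V)$ \cite{DSFV20}. It implies $V^d_\pm\subset V[\pm\frac d2]$, so that
\begin{equation}\label{eq:kill}
\Pi Y=0\,,\quad Y\Psi=0\qquad\text{for }Y\in(\End V)[>0]\,.
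\end{equation}

Let $\mc A$ be an associative algebra and $X\in F+\mc A\otimes(\End V)[\geq-\frac12]$. The \emph{moments} of $X$ are the blocks $K_n(X)=\Pi X^n\Psi$. They vanish for $n<d$, and $K_d(X)=\Pi F^d\Psi$ is invertible. Hence the generalized quasideterminant
$$
|z+X|=\big(\Pi(z+X)^{-1}\Psi\big)^{-1}=\Big(\sum_{n\geq d}(-1)^nz^{-n-1}K_n(X)\Big)^{-1}
$$
exists over $\mc A((z^{-1}))$. Two matrices have the same quasideterminant if and only if they have the same moments.

We extend filtrations and gradings to matrices by giving degree $-k$ to $(\End V)[k]$:
$$
\mc F_\Delta(\mc A\otimes\End V)=\sum_k\mc F_{\Delta+k}\mc A\otimes(\End V)[k]\,.
$$
The symbol of an element of $W\otimes\End V$ is then a polynomial map $\mc S\to\End V$. The tautological map $s\mapsto s$ is homogeneous of degree $1$.

\subsection{The operator $L(z)$}

Let $\mf p$ be a graded complement to $\mf m$. Let $\{a_k\}$ be a homogeneous basis of $\mf g$ adapted to $\mf g=\mf p\oplus\mf m$, with dual basis $\{a^k\}$. Put
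$$
E=\sum_ka_kA^k\,,\qquad\widetilde E=F+\sum_{a_k\in\mf p}a_kA^k-\sum_{a_k\in\mf m}A^kA_k\quad\in U(\mf g)\otimes\End V\,.
$$
The Lax operator of \cite{DSKV18a,DSKV18b,DSFV20} is
$$
L(z)=|z+\widetilde E|\,\bar1\,.
$$

\subsection{The operator $L(z)$ in terms of generators}

For a linear map $w:\mf g^f\to W$ put
$$
X(w)=F+\sum_iw(u_i)U^i\,.
$$
If $w$ is filtered, then $X(w)$ lies in $\mc F_1$ and has symbol $\gamma_w$. Let $\mc T$ be the free associative algebra on the $u_i$, graded by $\deg u_i=\Delta_i$. A \emph{correction} is an element $R\in\mc F_{<1}(\mc T\otimes\End V)$. We denote by $R(w)$ its image under $u_i\mapsto w(u_i)$.

\begin{theorem}\label{thm:main}
Let $\mf g,f,\Gamma,\mf l,U,V$ be as above.
\begin{enumerate}[(a)]
\item For every Premet map $w$ there is a correction $R$ such that
\begin{equation}\label{eq:main}
L(z)=|z+X(w)+R(w)|\,.
\end{equation}
\item Let $R$ be a correction, and let $w,w'$ be PBW maps with $\gamma_w=\gamma_{w'}$. If
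$$
|z+X(w)+R(w)|=|z+X(w')+R(w')|\,,
$$
then $w=w'$. In particular, for given $R$, at most one Premet map satisfies \eqref{eq:main}.
\item If $\mf g=\mf{gl}(V)$, exactly one Premet map satisfies \eqref{eq:main} with $R=0$. If $\mf g=\mf{sl}(V)$, some Premet map satisfies \eqref{eq:main} with $R\in\mb C$.
\end{enumerate}
\end{theorem}

\subsection{The case of $\mf{gl}_N$}\label{sec:3.4}

Let $\mf g=\mf{gl}(V)$ with the trace form, and $N=\dim V$. Let $q_1\geq\dots\geq q_r$ be the sizes of the Jordan blocks of $F$, and let $r_1,\dots,r_k$ be the multiplicities of the distinct sizes, starting from the largest. Choose a basis $F^\ell v_i$, $1\leq i\leq r$, $0\leq\ell<q_i$, of $V$, where the $v_i$ are homogeneous highest weight vectors for the $\mf{sl}_2$-triple. For $0\leq\ell<\min\{q_i,q_j\}$, let $u_{ij\ell}\in\mf g^f$ be the element which sends $v_i$ to $F^{q_j-1-\ell}v_j$ and kills the other $v_m$. These elements form a basis of $\mf g^f$. The $r\times r$ matrix attached in \cite{DSFV20} to a linear map $w:\mf g^f\to W$ is
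\begin{equation}\label{eq:Wz}
W_{ij}(z)=-(-z)^{q_i}\delta_{ij}+\sum_\ell(-z)^\ell w(u_{ij\ell})\,.
\end{equation}
Its quasideterminant $|W(z)|$ is the inverse of the upper left $r_1\times r_1$ block of $W(z)^{-1}$. Let $C\simeq GL_{r_2}\times\dots\times GL_{r_k}$ be the group of those $g\in GL(V)$ which commute with the $\mf{sl}_2$-triple and satisfy $g\Psi=\Psi$.

\begin{theorem}\label{thm:A}
\begin{enumerate}[(a)]
\item For all $\Gamma$, $\mf l$ and $U$, at most one Premet map satisfies $L(z)=|W(z)|$.
\item Let $\Gamma$ be the Dynkin grading and $\mf l=0$. The group $C$ acts on $W$ by automorphisms, and $w\mapsto g\circ w$ is a simply transitive action of $C$ on the set of all filtered maps satisfying $L(z)=|W(z)|$.
\end{enumerate}
\end{theorem}

Part (a) is the conjecture of \cite[Rem.~4.7]{DSFV20}. By part (b), the values of every filtered solution generate $W$.

\subsection{The correction is needed}

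\begin{theorem}\label{thm:sharp}
Let $\mf g$ be simple, let $(\cdot|\cdot)$ be the trace form of $V$, and consider Dynkin gradings. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item For all $f$, $\mf l$ and $U$, some Premet map satisfies \eqref{eq:main} with $R\in\mb C$.
\item For a minimal nilpotent $f$ and some $\mf l$ and $U$, some Premet map satisfies \eqref{eq:main} with $R\in\mb C$.
\item $\mf g=\mf{sl}(V)$.
\end{enumerate}
\end{theorem}

\section{Existence: a realization of \texorpdfstring{$L(z)$}{L(z)} over the \texorpdfstring{$W$}{W}-algebra}\label{sec:4}

\subsection{The lift matrix}

Let $\mf n$ act on $Q\otimes\End V$ by $a\cdot Y=[a,Y]+AY$, where the bracket is taken in the factor $Q$. An element of $\mf n\cap\mf g[j]$ lowers the filtration by $j$. Let $\mc M$ be the space of invariants. It is a right module over $W\otimes\End V$. The next lemma is a form of the results of \cite[Ch.~8]{BK08} and \cite{Goo11}; we prove it by the method of \cite{GG02}.

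\begin{lemma}\label{lem:lift}
There is $M\in\mc M\cap\mc F_0$ whose symbol is the map $\overline M:\Ad_ns\mapsto n\in GL(V)$. It satisfies $\Pi M=\Pi\bar1$ and $M\Psi=\Psi\bar1$. Moreover, $\mc M\cap\mc F_\Delta=M\,\mc F_\Delta(W\otimes\End V)$ for all $\Delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:GG}, the $\mf n$-module $\gr(Q\otimes\End V)$ is $\mb C[\mc N]\otimes\mb C[\mc S]\otimes\End V$, which is a direct sum of copies of $\mb C[\mc N]$. Its first cohomology therefore vanishes. Its invariants are the maps $Y$ with $Y(\Ad_ny)=nY(y)$, that is, the elements of $\overline M\,(\mb C[\mc S]\otimes\End V)$. The map $\overline M$ is homogeneous of degree $0$.

Take any $M\in\mc F_0$ with symbol $\overline M$. The $1$-cocycle $a\mapsto a\cdot M$ has some degree $\delta<0$, in the sense that it maps $\mf n\cap\mf g[j]$ to $\mc F_{\delta-j}$. Its symbol is the coboundary of a homogeneous element of degree $\delta$. Subtracting a lift of that element from $M$, we lower $\delta$. The filtration is bounded below, so after finitely many steps $M\in\mc M$.

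Since $\mc F_{<0}Q=0$ and $\mc F_0Q=\mb C\bar1$, we have $M\in\bar1+Q\otimes(\End V)[>0]$. The second claim follows from \eqref{eq:kill}. Finally, the symbol of an element of $\mc M\cap\mc F_\Delta$ is invariant, so it is the symbol of $MY$ for some $Y\in\mc F_\Delta(W\otimes\End V)$. The last claim follows by induction on $\Delta$.
\end{proof}

\begin{proposition}\label{prop:real}
There is $X\in\mc F_1(W\otimes\End V)$, with symbol $s\mapsto s$, such that
\begin{equation}\label{eq:moments}
K_n(\widetilde E)\bar1=K_n(E)\bar1=K_n(X)\qquad\text{for all }n\,.
\end{equation}
Consequently $L(z)=|z+X|$.
\end{proposition}
\begin{proof}
The invariance of the form gives $[a,E]=EA-AE$. Hence $a\cdot(EY)=E(a\cdot Y)$, and $E\mc M\subset\mc M$. For $Y\in\mc M$ and $a_k\in\mf m$ we have
$$
a_kY=[a_k,Y]+(f|a_k)Y=\big((f|a_k)-A_k\big)Y\,.
$$
Since $\sum_{a_k\in\mf m}(f|a_k)A^k=F$, it follows that $EY=\widetilde EY$ for all $Y\in\mc M$.

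As $E\in\mc F_1$, Lemma \ref{lem:lift} gives $X\in\mc F_1(W\otimes\End V)$ with
\begin{equation}\label{eq:EM}
EM=MX\,.
\end{equation}
The symbol of $EM$ at $\Ad_ns$ is $(nsn^{-1})n=ns$, so the symbol of $X$ at $s$ is $s$. In particular $X-F\in W\otimes(\End V)[\geq-\frac12]$. Iterating, we get $\widetilde E^nM=E^nM=MX^n$. Multiplying by $\Pi$ on the left and by $\Psi$ on the right, we obtain \eqref{eq:moments}.

Thus the entries of the $K_n(\widetilde E)$ lie in the subalgebra $\{u\mid u\bar1\in W\}$, and so do the coefficients of $|z+\widetilde E|$. The homomorphism $u\mapsto u\bar1$ takes $|z+\widetilde E|$ to $|z+X|$.
\end{proof}

In particular we recover \cite[Thm.~4.9]{DSKV18b}, which says that $L(z)$ has coefficients in $W$.

\subsection{Proof of Theorem \ref{thm:main}(a), and of existence in (c)}

If $w$ is a Premet map, then $X-X(w)\in\mc F_{<1}$. Since $\mc F_\Delta\mc T$ maps onto $\mc F_\Delta W$, this difference is $R(w)$ for some correction $R$. This proves (a).

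Let $\mf g=\mf{gl}(V)$. We conjugate $X$ into $F+W\otimes U$ without changing its symbol or its moments. Let $k\geq-\frac12$, and suppose that the components of $X-F$ in $W\otimes\mf g[j]$, $j<k$, lie in $W\otimes U$. Write the component in $W\otimes\mf g[k]$ as $Y'+[F,Y]$, with $Y'\in W\otimes U$ and $Y\in W\otimes\mf g[k+1]$. The symbol of $X-F$ takes values in $U$, and $\ad F$ is injective on $\mf g[k+1]$. Hence $Y\in\mc F_{<0}$. The matrix $Y$ is nilpotent, and
$$
(1+Y)X(1+Y)^{-1}=X+[Y,X](1+Y)^{-1}
$$
has the same symbol as $X$, and by \eqref{eq:kill} the same moments. Its components in $W\otimes\mf g[j]$, $j<k$, are those of $X$, and its component in $W\otimes\mf g[k]$ is $Y'$. After finitely many steps $X\in F+W\otimes U$. Then $X=X(w)$, and $w$ is a Premet map.

For $\mf g=\mf{sl}(V)$ the same argument brings $X$ into $F+W\otimes(U\oplus\mb C\,{\rm id}_V)$. The coefficient of ${\rm id}_V$ lies in $\mc F_{<1}W=\mb C$. \qed

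\subsection{Linear corrections}

The hypothesis of the next statement is the one under which Oh \cite{Oh86} proved that the transverse Poisson structure is quadratic. It holds for a minimal nilpotent $f$ with the Dynkin grading and $U=\mf g^e$, since then $U^\perp=\mb Ch\oplus\mf g[>0]$.

\begin{proposition}\label{prop:linear}
Suppose that $\mf q=U^\perp$ is a subalgebra of $\mf g$. Then there is a Premet map $w$, independent of $V$, such that for every $V$ equation \eqref{eq:main} holds with a correction $R\in(\mb C\oplus\mf g^f)\otimes\End V$.
\end{proposition}
\begin{proof}
We have $\mf n\subset\mf q$, so $U$ is $\mc N$-stable and the sets $\Ad_n\mc S$ are cosets of $U$. Consider the $\mf n$-submodules $Q^0=U(\mf q)\bar1$ and $Q^1=Q^0+\mf gQ^0=U(\mf q)(\mb C+\mf g)\bar1$ of $Q$. By the PBW theorem, $\gr Q^i$ consists of the polynomials of ordinary degree at most $i$ along the cosets of $U$. Thus $\gr Q^0=\mb C[\mc N]$ and $\gr Q^1=\mb C[\mc N]\otimes(\mb C\oplus\mf g^f)$.

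The proof of Lemma \ref{lem:lift} now applies inside these submodules. It gives a Premet map with $W\cap Q^1=\mb C\oplus w(\mf g^f)$, and a matrix $M\in Q^0\otimes\End V$. Since $Q^0(W\cap Q^1)\subset Q^1$, it also shows that $\mc M\cap(Q^1\otimes\End V)=M\big((W\cap Q^1)\otimes\End V\big)$. This space contains $EM$, so the matrix $X$ in \eqref{eq:EM} has entries in $W\cap Q^1$.
\end{proof}

\section{Uniqueness: vector fields of negative degree on the slice}\label{sec:5}

\subsection{Visible weights}\label{sec:5.1}

Let $\mf h^\circ$ be the set of regular $\lambda\in\mf h$ at which distinct weights of $V$ take distinct values. Put
$$
\Sigma=\{(s,\lambda)\in\mc S\times\mf h^\circ\mid s\text{ is conjugate to }\lambda\}\,.
$$
By (S1), $\Sigma$ is flat over $\mf h^\circ$ with irreducible fibers, so it is irreducible. Its image in $\mc S$ is dense. For a weight $\mu$ of $V$, let $P_\mu=P_\mu(s,\lambda)$ be the spectral projector of $s$ for the eigenvalue $\mu(\lambda)$. It is a regular function on $\Sigma$, and
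\begin{equation}\label{eq:res}
(z+s)^{-1}=\sum_\mu\frac{P_\mu}{z+\mu(\lambda)}\,.
\end{equation}
We call $\mu$ \emph{visible} if $\Pi P_\mu\Psi$ is not identically zero on $\Sigma$. On a dense open subset of $\Sigma$ we then have $\Pi P_\mu\Psi\neq0$ for all visible $\mu$ at once.

\begin{lemma}\label{lem:visible}
The set of visible weights is $\mc W$-stable and spans $\mf h^*$.
\end{lemma}
\begin{proof}
The first claim follows from $P_{\sigma\mu}(s,\sigma\lambda)=P_\mu(s,\lambda)$, $\sigma\in\mc W$.

If $\mf g$ is simple, it remains to find one non-zero visible weight. If $d=0$, then $\Pi$ and $\Psi$ are the identity and all weights are visible. If $d>0$, such a weight exists because $\sum_\mu\mu(\lambda)^d\,\Pi P_\mu\Psi=\Pi s^d\Psi=\Pi F^d\Psi\neq0$.

In general, visibility does not depend on $U$, by \eqref{eq:GG} and \eqref{eq:kill}, so we take $U=\mf g^e$. Write $\mf g$ as the sum of its center $\mf z$ and of simple ideals $\mf g_i$. Then $V$ is the tensor product of a faithful character $\chi$ of $\mf z$ and of non-trivial irreducible $\mf g_i$-modules. The slice is a product, and $\Pi,\Psi,P_\mu$ are tensor products. So $\chi+\sum\mu_i$ is visible whenever all $\mu_i$ are. The differences of such weights span the annihilator of $\mf z$ in $\mf h^*$, and $\chi$ spans $\mf z^*$.
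\end{proof}

\subsection{Rigidity}

For $f=0$ the following lemma is a theorem of Dixmier \cite{Dix79}.

\begin{lemma}\label{lem:dixmier}
Let $\xi:\mc S\to\mf g$ be a polynomial map such that $\xi(s)\perp\mf g^s$ for all $s$ in a dense subset of $\mc S$. Then $\xi(s)=[s,a(s)]$ for a polynomial map $a:\mc S\to\mf g$.
\end{lemma}
\begin{proof}
Let $I_1,\dots,I_l$ be homogeneous free generators of the algebra of invariant polynomials on $\mf g$. At a regular element $s$, their differentials form a basis of $\mf g^s$ \cite{Kos63}. So on $\mc S_{\rm reg}$ we have an exact sequence of vector bundles
$$
0\longrightarrow\mc O^l\longrightarrow\mc O\otimes\mf g\xrightarrow{\ \ad s\ }\mc E\longrightarrow0\,,
$$
where $\mc E$ has fibers $[s,\mf g]=(\mf g^s)^\perp$. By hypothesis $\xi$ is a section of $\mc E$. Since $\mc S$ is an affine space, (S2) gives $H^1(\mc S_{\rm reg},\mc O)=H^2_{\mc S\setminus\mc S_{\rm reg}}(\mc S,\mc O)=0$. Hence $\xi$ lifts to a regular map $a:\mc S_{\rm reg}\to\mf g$. By (S2) again, $a$ extends to $\mc S$.
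\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\xi\in\mb C[\mc S]\otimes U$ be homogeneous of degree less than $1$. If
\begin{equation}\label{eq:lin}
\sum_{j+k=n-1}\Pi\,s^j\xi(s)s^k\,\Psi=0\qquad\text{for all }n\geq1\text{ and }s\in\mc S\,,
\end{equation}
then $\xi=0$.
\end{proposition}
\begin{proof}
Equation \eqref{eq:lin} says that $\Pi(z+s)^{-1}\xi(s)(z+s)^{-1}\Psi=0$. Let $(s,\lambda)\in\Sigma$ be generic. By \eqref{eq:res}, the coefficient of the double pole at $z=-\mu(\lambda)$ gives $\Pi P_\mu\xi(s)P_\mu\Psi=0$. Write $s=\Ad_g\lambda$, and let $\xi_0\in\mf h$ be the Cartan component of $\Ad_g^{-1}\xi(s)$. Then $P_\mu\xi(s)P_\mu=\mu(\xi_0)P_\mu$. So $\mu(\xi_0)=0$ for every visible $\mu$, and $\xi_0=0$ by Lemma \ref{lem:visible}. In other words, $\xi(s)\perp\mf g^s$.

By Lemma \ref{lem:dixmier}, $\xi=[s,a]$ with $a\in\mb C[\mc S]\otimes\mf g$. Since $s$ is homogeneous of degree $1$, we may take $a$ homogeneous of negative degree. As $\mb C[\mc S]$ is non-negatively graded, $a$ takes values in $\mf g[>0]$. Suppose $a\neq0$, and let $a_k\in\mb C[\mc S]\otimes\mf g[k]$ be its non-zero component with the smallest $k$. Since $s-f\in\mf g[\geq0]$, the component of $\xi$ in $\mf g[k-1]$ is $[f,a_k]$. It takes values in $U\cap[f,\mf g]=0$. This contradicts the injectivity of $\ad f$ on $\mf g[k]$.
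\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

Suppose $w\neq w'$, and put $\gamma=\gamma_w=\gamma_{w'}$. Let $\epsilon>0$ be the largest number such that $w'(u_i)-w(u_i)\in\mc F_{\Delta_i-\epsilon}W$ for all $i$. Then $X(w')-X(w)\in\mc F_{1-\epsilon}$ has a non-zero symbol $\xi\in\mb C[\mc S]\otimes U$, while $R(w')-R(w)\in\mc F_{<1-\epsilon}$.

Put $X=X(w)+R(w)$ and $X'=X(w')+R(w')$. The difference
$$
X'^n-X^n=\sum_{j+k=n-1}X'^j(X'-X)X^k
$$
lies in $\mc F_{n-\epsilon}$ and has symbol $\sum\gamma^j\xi\gamma^k$, where the powers are matrix powers. Since $X$ and $X'$ have the same moments, $\xi\circ\gamma^{-1}$ satisfies \eqref{eq:lin}. It is homogeneous of degree $1-\epsilon$, so it vanishes by Proposition \ref{prop:rigid}. This contradiction proves (b), and with it the uniqueness in (c). \qed

\section{The case of \texorpdfstring{$\mf{gl}_N$}{gl(N)}: proof of Theorem \ref{thm:A}}\label{sec:6}

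\subsection{The matrix $W(z)$ and proof of part (a)}

We use the notation of Section \ref{sec:3.4}. Let $U^{ij\ell}$ be the operator which sends $F^{q_j-1}v_j$ to $F^\ell v_i$ and kills the other basis vectors. These operators are dual to the $u_{ij\ell}$ for the trace form, so they span a graded complement $U_0$ to $[f,\mf g]$. In this section $\mc S$, $X(w)$ and $\gamma_w$ refer to $U_0$.

Let $\widehat\Psi:\mb C^r\to V$ send the standard basis vector $\varepsilon_i$ to $v_i$. Let $\widehat\Pi:V\to\mb C^r$ give the coefficients of the vectors $F^{q_j-1}v_j$. Define $\kappa(z):V\to\mb C^r[z]$ by $F^\ell v_i\mapsto(-z)^\ell\varepsilon_i$. Applying both sides to the basis vectors, one finds
\begin{equation}\label{eq:kappa}
\kappa(z)\big(z+X(w)\big)=W(z)\widehat\Pi\,,\qquad\kappa(z)\widehat\Psi=1\,.
\end{equation}
The matrix $W(z)$ is invertible, as one sees on dividing its $j$-th column by $z^{q_j}$. Hence $W(z)^{-1}=\widehat\Pi(z+X(w))^{-1}\widehat\Psi$. Taking the upper left block, we get
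$$
|W(z)|=|z+X(w)|\qquad\text{for every linear map }w\,.
$$
Two Premet maps relative to the same subspace $U$ are PBW maps with the same symbols. So part (a) follows from Theorem \ref{thm:main}(b), applied to $U_0$ and $R=0$. By Theorem \ref{thm:main}(c) there is a solution $w_0$ which is a Premet map relative to $U_0$; this is the solution found in \cite{DSFV20}.

\subsection{Symmetries of the classical moments}

From now on $\Gamma$ is the Dynkin grading and $\mf l=0$. Each $g\in C$ induces an automorphism $\gamma_g$ of $\mc S\simeq(f+\mf m^\perp)/\mc N$. Let $Z(z)$ be the matrix over $\mb C[\mc S]$ given by \eqref{eq:Wz} with the coordinates $u_{ij\ell}$ in place of the $w(u_{ij\ell})$. The coordinate $u_{ij\ell}$ has degree $\frac{q_i+q_j}2-\ell$. So the transposition of $Z(z)$ defines an involution $\tau$ of $\mc S$ which preserves the grading. If $r_1=1$, it also preserves all the moments $K_n(s)$.

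\begin{lemma}\label{lem:classical}
Let $\gamma:\mc S\to\mc S$ be a polynomial map, preserving the grading, such that $K_n(\gamma(s))=K_n(s)$ for all $n$ and $s$. Then either $\gamma=\gamma_g$ with $g\in C$, or else $r_1=1<r$ and $\gamma=\tau\circ\gamma_g$ with $g\in C$. Moreover, $\gamma_g$ is the identity only for $g=1$.
\end{lemma}
\begin{proof}
Let $\mc Z\subset\mc S$ be the locus where the images of the $s^n\Psi$ do not span $V$. Let $\mc Z'$ be the locus where the $\Pi s^n$ have a non-zero common kernel. Thus $s\in\mc Z$ if and only if some left eigenvector of $s$ kills $\Psi$, and $s\in\mc Z'$ if and only if some eigenvector of $s$ is killed by $\Pi$.

For $z\in\mb C$, the operator $z+s$ maps $\Ker\widehat\Pi$ isomorphically onto $\Ker\kappa(z)$, and by \eqref{eq:kappa} it induces $Z(z)$ on the quotients. Hence $s\in\mc Z$ if and only if the last $r-r_1$ rows of $Z(z)$ are dependent for some $z$, and $s\in\mc Z'$ if and only if the same holds for the columns. In particular $\mc Z'=\tau(\mc Z)$, and both are empty if $r=r_1$.

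Let $r>r_1$. The entries of $Z(z)$ are part of a coordinate system on $\mc S\times\mb C$. So the pairs $(s,z)$ with dependent rows form an irreducible variety of codimension $r_1+1$. This variety is finite over $\mc S$, because $\pm\det Z(z)$ is monic. Therefore $\mc Z$ and $\mc Z'$ are irreducible of codimension $r_1$.

For $s\notin\mc Z\cup\mc Z'$, the triple $(s,\Psi,\Pi)$ is a minimal realization of its moments. By Kalman's theorem \cite{Kal63}, any other realization of the same dimension is isomorphic to it by a unique isomorphism. This gives a unique $G(s)\in GL(V)$ with
$$
\gamma(s)=G(s)\,s\,G(s)^{-1}\,,\qquad G(s)\Psi=\Psi\,,\qquad\Pi G(s)=\Pi\,.
$$
The equations $Gs^n\Psi=\gamma(s)^n\Psi$ show that $G$ is regular outside $\mc Z$. The equations $\Pi s^nG^{-1}=\Pi\gamma(s)^n$ show that $G^{-1}$ is regular outside $\mc Z'$.

Suppose first that $G$ and $G^{-1}$ are polynomial. This is automatic if $r_1\geq2$ or $r=r_1$. By uniqueness, $G$ is homogeneous of degree $0$. Hence $G(s)=n(s)g$, with $n(s)\in\mc N$ and $g$ a constant invertible matrix commuting with $h$. The component of $Gs=\gamma(s)G$ in $\mf g[-1]$ gives $gF=Fg$. Also $g\Psi=\Psi$, by \eqref{eq:kill}. So $g\in C$ and $\gamma=\gamma_g$. Conversely, for $\gamma=\gamma_g$ the matrix $G$ has the form $n(s)g$, while for the identity map $G=1$. This proves the last claim of the lemma.

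It remains to treat the case $r_1=1<r$. Let $\beta$ be the determinant of the matrix with columns $s^n\Psi$, and $\beta'$ that of the matrix with rows $\Pi s^n$, where $0\leq n<N$. Both are homogeneous of degree $\binom N2-\frac{Nd}2$, and their zero sets are $\mc Z$ and $\mc Z'$. So $\beta$ is a power of an irreducible polynomial, and $\beta'$ is proportional to $\beta\circ\tau$.

Consider the points where $u_{ij\ell}=0$ unless $i\geq2$ and $j\in\{1,i\}$. There $s$ preserves the sum $V'\subset\Ker\Pi$ of the last $r-1$ blocks, so these points lie in $\mc Z'$. The restriction $s'=s|_{V'}$ is a direct sum of arbitrary companion matrices, and $v=s^{q_1}v_1$ is an arbitrary vector of $V'$. We have $\beta=\pm\det(v,s'v,s'^2v,\dots)$. If $s'$ has simple spectrum, this is a product of independent linear forms in $v$. Hence $\beta$ is not a proper power, and $\mc Z\neq\mc Z'$. Thus $\beta$ and $\beta'$ are irreducible and not proportional.

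The product $\beta\beta'=\det\big(K_{m+n}(s)\big)_{m,n=0}^{N-1}$ is invariant under $\gamma$. Comparing degrees, we see that $\beta\circ\gamma$ is proportional to $\beta$ or to $\beta'$. In the first case $\det G=(\beta\circ\gamma)/\beta$ is a non-zero constant. Then $G$ and $G^{-1}$ are both regular outside $\mc Z\cap\mc Z'$, which has codimension at least $2$, so they are polynomial. In the second case $\beta'\circ\gamma$ is proportional to $\beta$, and $\tau\circ\gamma$ falls under the first case.
\end{proof}

\subsection{The transposition cannot be quantized}

\begin{lemma}\label{lem:transp}
If $r_1=1<r$, no filtered map $w$ with $\gamma_w=\tau$ satisfies $L(z)=|W(z)|$.
\end{lemma}
\begin{proof}
Suppose $w$ is such a map. Define $w^t$ by $w^t(u_{ij\ell})=w_0(u_{ji\ell})$, so that $\gamma_{w^t}=\tau$. The coefficients of $|W(z)|^{\pm1}$ are homogeneous noncommutative polynomials in the generators. Replacing $w_0$ by $w^t$ amounts to reversing the order of the factors in each of their monomials. Hence $K_n(X(w^t))$ is congruent to $K_n(X(w_0))=K_n(X(w))$ modulo $\mc F_{n-1}$.

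Let $\xi$ be the symbol of $X(w)-X(w^t)$ in degree $\frac12$. As in the proof of Theorem \ref{thm:main}(b), the map $\xi\circ\tau$ satisfies \eqref{eq:lin}, so $\xi=0$. Thus $w$ and $w^t$ agree, on an element of degree $\Delta$, modulo $\mc F_{\Delta-1}W$.

Let $\varphi\in\mc T$ be the polynomial which gives the coefficient of $z^{-1}$ in
$$
|W(z)|=W_{11}(z)-\sum_{j,k\geq2}W_{1j}(z)\big(W'(z)^{-1}\big)_{jk}W_{k1}(z)\,,
$$
where $W'(z)=(W_{jk}(z))_{j,k\geq2}$. It has degree $q_1+1$, it does not involve $u_{110}$, and
$$
\varphi=-\sum_{j\geq2}\ \sum_{\ell+m=q_j-1}u_{1j\ell}\,u_{j1m}+(\text{monomials of length at least }3)\,.
$$
The two differences $\varphi(w)-\varphi(w^t)$ and $\varphi(w^t)-\varphi(w_0)$ lie in $\mc F_{q_1}W$, and their sum is zero. We evaluate their symbols at $s_0=f+U^{110}$, where $u_{110}=1$ and all the other coordinates vanish.

Each term in the symbol of the first difference has a factor which vanishes at $s_0$. For the same reason, only the quadratic part of $\varphi$ contributes to the second difference. Therefore
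$$
\sum_{j\geq2}\ \sum_{\ell+m=q_j-1}\{u_{1j\ell},u_{j1m}\}(s_0)=0\,.
$$
Each of these brackets has the same degree $q_1$ as $u_{110}$, so only its linear part contributes at $s_0$. By Lemma \ref{lem:dirac}, the linear part is the commutator $[u_{1j\ell},u_{j1m}]$. As operators on $V$ we have $u_{j1m}u_{1j\ell}=u_{110}$, and $u_{1j\ell}u_{j1m}=0$ because $q_j<q_1$. So the sum equals $-(q_2+\dots+q_r)\neq0$, a contradiction.
\end{proof}

\subsection{Proof of part (b)}

An element $g\in C$ preserves $f$, $\mf m$ and $\mf n$, so it acts on $W$ by a filtered automorphism. Acting on the entries of $E$, it gives $g^{-1}Eg$. Since $\Pi g^{-1}=\Pi$ and $g\Psi=\Psi$, it fixes the entries of $K_n(E)\bar1$, and by \eqref{eq:moments} the coefficients of $L(z)$. Thus $C$ acts on the set of filtered solutions, and $\gamma_{g\circ w}=\gamma_w\circ\gamma_g^{-1}$.

Let $w$ be a filtered solution. Taking symbols in $K_n(X(w))=K_n(X(w_0))$, we see that Lemma \ref{lem:classical} applies to $\gamma_w$. So there is $g\in C$ such that $\gamma_{g\circ w}$ is the identity, or else $r_1=1<r$ and $\gamma_{g\circ w}=\tau$. Lemma \ref{lem:transp} excludes the second case. In the first, $g\circ w=w_0$ by part (a). So the action is transitive. It is free by the last claim of Lemma \ref{lem:classical}. \qed

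\section{The correction in the other cases: proof of Theorem \ref{thm:sharp}}\label{sec:7}

Condition (iii) implies (i) by Theorem \ref{thm:main}(c), and (i) implies (ii). We prove that (ii) implies (iii).

\subsection{A necessary condition}

Let $(s,\lambda)\in\Sigma$ and $s=\Ad_g\lambda$. Let $e_\alpha$ be the images under $\Ad_g$ of root vectors for $\mf h$, normalized by $(e_\alpha|e_{-\alpha})=1$. Put
$$
\pi_\alpha=\frac{\{e_\alpha,e_{-\alpha}\}(s)}{\alpha(\lambda)}\,,\qquad B=\sum_\alpha\pi_\alpha E_\alpha E_{-\alpha}\in\End V\,,
$$
where the sum is over all roots. The $\pi_\alpha=\pi_{-\alpha}$ are regular functions on $\Sigma$, and $B$ commutes with the $P_\mu$. The computation below is an algebraic analogue of the first order correction to the eigenvalues of a matrix symbol found by Littlejohn and Flynn \cite{LF91}. It holds for every $f$.

\begin{lemma}\label{lem:necessary}
Suppose that $L(z)=|z+c+X(w)|$ for a Premet map $w$ and $c\in\mb C$. Then for every $(s,\lambda)\in\Sigma$ there is an affine function $\ell$ on $\mf h^*$ such that
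\begin{equation}\label{eq:nec}
\Pi\big(B+(\mu|\mu)-\ell(\mu)\big)P_\mu\Psi=0\qquad\text{for all weights }\mu\text{ of }V\,.
\end{equation}
\end{lemma}
\begin{proof}
Put $X=c+X(w)$. Let $c_V$ be the value of the Casimir element on $V$, and let $m$ be the number of distinct weights of $V$. Consider the products over the distinct weights
$$
p(t)=\prod_\mu\big(t-\mu(\lambda)-\tfrac12(\mu|\mu)+\tfrac12c_V\big)\,,\qquad\bar p(t)=\prod_\mu\big(t-\mu(\lambda)\big)\,.
$$
The coefficients of $p$ are $\mc W$-invariant polynomials in $\lambda$. We view them, by the Harish-Chandra isomorphism, as central elements of $U(\mf g)$ and of $W$. Kostant's characteristic identity \cite{Kos75} states that $p(E)=0$. Since $K_n(X)=K_n(E)\bar1$, we get $\Pi X^jp(X)X^k\Psi=0$ for all $j,k$. Hence
\begin{equation}\label{eq:star}
\text{if }p(X)\in\mc F_\Delta\text{ has symbol }Y\,,\text{ then }\ \Pi P_\mu Y(s)P_\mu\Psi=0\ \text{ on }\Sigma\,.
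\end{equation}

Identify $\mb C[\mc S]$ with $W$ by sending each monomial in the $u_i$ to the symmetrized product of the corresponding $w(u_i)$. The product in $W$ of homogeneous elements $\phi,\psi$ is then $\phi\psi+\frac12\{\phi,\psi\}$ plus terms of lower degree. It follows that, modulo $\mc F_{<n-1}$,
\begin{equation}\label{eq:Xn}
X^n\equiv s^n+nc\,s^{n-1}+\frac12\sum_{i,j}\{u_i,u_j\}\sum_{n_1+n_2+n_3=n-2}s^{n_1}U^is^{n_2}U^js^{n_3}\,.
\end{equation}
The central element corresponding to the basic invariant $I_k$ becomes $I_k+I_k'+I_k''+\cdots$, where the degree drops by $\frac12$ at each step. Since $\{I_j,I_k\}=0$, products of these elements can be computed commutatively up to this order. As $\lambda$ is regular, there are unique $\lambda',\lambda''\in\mf h$ with $d_\lambda I_k(\lambda')=I_k'(s)$ and $d_\lambda I_k(\lambda'')=I_k''(s)$ for all $k$. Let $\delta_\mu\neq0$ be the derivative of $\bar p$ at $\mu(\lambda)$.

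The component of $p(X)$ of degree $m$ is $\bar p(s)=0$. The component of degree $m-\frac12$ is $-\sum_\mu\delta_\mu\,\mu(\lambda')P_\mu$. By \eqref{eq:star} and Lemma \ref{lem:visible}, $\lambda'=0$ at a generic point of $\Sigma$. So all $I'_k$ vanish, and $p(X)\in\mc F_{m-1}$.

Let $Y$ be the symbol in degree $m-1$. In the last sum of \eqref{eq:Xn}, insert $1=\sum_\nu P_\nu$ between $U^i$ and $U^j$. The term $\nu=\mu$ does not contribute to $P_\mu YP_\mu$, since $P_\mu U^iP_\mu U^jP_\mu$ is symmetric in $i,j$. For $\nu\neq\mu$, summing over the powers produces the second divided difference of $\bar p$ at $\mu(\lambda),\nu(\lambda),\mu(\lambda)$, which is $\delta_\mu/(\mu-\nu)(\lambda)$. Only $\nu=\mu-\alpha$, with $\alpha$ a root, can occur, and
$$
\sum_{i,j}\{u_i,u_j\}(s)\,P_\mu U^iP_{\mu-\alpha}U^jP_\mu=\{e_{-\alpha},e_\alpha\}(s)\,E_\alpha E_{-\alpha}P_\mu\,.
$$
Collecting all contributions, we obtain
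$$
P_\mu YP_\mu=\delta_\mu\big(c+\tfrac12c_V-\mu(\lambda'')-\tfrac12(\mu|\mu)-\tfrac12B\big)P_\mu\,.
$$
Now \eqref{eq:star} gives \eqref{eq:nec}, with $\ell(\mu)=2c+c_V-2\mu(\lambda'')$.
\end{proof}

\subsection{The minimal nilpotent element}

Let $f$ be minimal. Choose $\mf h\ni h$ and positive roots so that $e$ is a root vector for the highest root $\theta$. Let $\mf s$ be the span of the triple, and let $\Phi_k$ be the set of roots with $\alpha(h)=k$. The set of positive roots is $\Phi_0^+\sqcup\Phi_1\sqcup\{\theta\}$. For every $U$ we have $\mf g[>0]\subset U\cap U^\perp$ and $\mf g[0]=(U\cap\mf g[0])\oplus\mb Ch$.

Write $\lambda\in\mf h^\circ$ as $a+\frac12\theta(\lambda)h$, where $a$ commutes with $\mf s$. Choose $t_0$ with $a+t_0h\in U$. Then choose $t_1$ so that $y=f+t_0h+t_1e$ equals $\Ad_g(\frac12\theta(\lambda)h)$ for some $g$ in the connected subgroup with Lie algebra $\mf s$. The element $s=a+y=\Ad_g\lambda$ lies in $\mc S$. We call $(s,\lambda)$ the \emph{special point} of $\Sigma$ over $\lambda$.

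\begin{lemma}\label{lem:pi}
At a special point, $\pi_\theta=0$, $\pi_\alpha=1$ for $\alpha\in\Phi_0$, and $\pi_\alpha=1-\alpha(\lambda)/\theta(\lambda)$ for $\alpha\in\Phi_1$.
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:dirac}. The elements $e\in U^\perp$ and $y\in\mf g^s$ lie in the kernel of the skew-symmetric form $\{\cdot,\cdot\}(s)$. So this form vanishes on the three-dimensional space $\mf s$, which contains $e_{\pm\theta}$. Hence $\pi_\theta=0$.

For $\alpha\in\Phi_0$ we have $[s,e_\alpha+te]=\alpha(\lambda)e_\alpha-th+2tt_0e$. This lies in $U$ for a suitable $t$, and its pairing with $e_{-\alpha}$ is $\alpha(\lambda)$.

For $\alpha\in\Phi_1$, the vectors $e_\alpha,e_{\alpha-\theta}$ span a two-dimensional $\mf s$-module. Its highest vector $v\in\mf g[\frac12]$ is not an eigenvector of $\ad s$, so we can scale it to lie in $e_\alpha+\mb Ce_{\alpha-\theta}$. Then $[s,v]=\theta(\lambda)e_\alpha+(\alpha-\theta)(\lambda)v$, and
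$$
\Big[s,e_\alpha-\frac{\alpha(\lambda)}{\theta(\lambda)}v\Big]=\alpha(\lambda)\Big(1-\frac{\alpha(\lambda)}{\theta(\lambda)}\Big)v\in U\,.
$$
Pairing with $e_{-\alpha}$ gives the claim.
\end{proof}

\subsection{End of the proof}

Assume (ii). Let $\Lambda$ be the highest weight of $V$ and $v_\Lambda\in V^d_+$ a highest weight vector, so that $d=\Lambda(h)\geq1$.

\smallskip\noindent\emph{Step 1: $d=1$.} Take a special point. The $\mf s$-module $V'$ generated by $v_\Lambda$ is $s$-stable, with weights $\mu_j=\Lambda-j\theta$, $0\leq j\leq d$. In the basis $F^jv_\Lambda$, the operator $s$ is tridiagonal with ones below the diagonal. Hence
$$
\Pi(z+s)^{-1}v_\Lambda=\frac{(-1)^dF^dv_\Lambda}{\prod_j(z+\mu_j(\lambda))}\,,
$$
and $\Pi P_{\mu_j}v_\Lambda\neq0$ for all $j$. In particular $\Lambda$ is visible.

Let ${\rm pr}:V\to V'$ be a projection commuting with $\mf s+\mf h$. It commutes with $\Pi$ and with the $P_\mu$. Since $\pi_\theta=0$, the operator $B$ is a sum of products of two elements of $\mf g$, each lying in an $\mf s$-submodule of dimension at most $2$. So $B'={\rm pr}\circ B|_{V'}$ lies in the sum of the irreducible $\mf s$-submodules of $\End V'$ of dimension at most $3$, which is $\mb C\oplus\mf s$. As $B'$ commutes with $s$, its eigenvalue on $P_{\mu_j}V'$ is an affine function of $j$.

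Apply \eqref{eq:nec} to $v_\Lambda$ and project to $V'$. We find that $(\mu_j|\mu_j)$ is an affine function of $j\in\{0,\dots,d\}$. Since it is a polynomial of degree $2$ in $j$, we get $d=1$.

\smallskip\noindent\emph{Step 2: $\Lambda\perp\Phi_0$.} For $\mu\in\mc W\Lambda$ we have $BP_\mu=b(\mu)P_\mu$, where
$$
b(\mu)=\sum_{\alpha>0}\pi_\alpha\,|(\mu|\alpha)|\,.
$$
These weights are visible and have the same length. By \eqref{eq:nec}, at a generic point of $\Sigma$ the function $b$ on $\mc W\Lambda$ is the restriction of an affine function on $\mf h^*$. This is a closed condition and $\Sigma$ is irreducible, so it holds at the special points.

Put $\bar\alpha=\alpha-\frac\theta2\perp\theta$ for $\alpha\in\Phi_1$. By Lemma \ref{lem:pi}, at the special point over $\lambda$ we have $b(\mu)=b_0(\mu)-b_1(\mu)(\lambda)/\theta(\lambda)$, where
$$
b_0(\mu)=\sum_{\alpha\in\Phi_0^+}|(\mu|\alpha)|+\frac12\sum_{\alpha\in\Phi_1}|(\mu|\alpha)|\,,\qquad b_1(\mu)=\sum_{\alpha\in\Phi_1}|(\mu|\alpha)|\,\bar\alpha\,.
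$$
Letting $\lambda$ vary, we see that $b_0$ and $b_1$ are both restrictions of affine maps. These affine maps are unique, because $\mc W\Lambda$ spans $\mf h^*$ affinely.

Let $\beta\in\Phi_0$. The function $\mu\mapsto(b_1(\mu)|\beta)$ changes sign under the reflection in $\beta$. It also changes sign under the reflection in $\theta$, because $\alpha\mapsto\theta-\alpha$ permutes $\Phi_1$ and negates $\bar\alpha$. So its affine extension vanishes on two distinct hyperplanes, and is zero. Taking $\mu=\Lambda$, and using that the reflection in $\beta$ permutes $\Phi_1$, we get
$$
0=\sum_{\alpha\in\Phi_1}(\Lambda|\alpha)(\alpha|\beta)=\frac{(\Lambda|\beta)}{(\beta|\beta)}\sum_{\alpha\in\Phi_1}(\alpha|\beta)^2\,.
$$
The last sum is non-zero, since $\Phi_1$ spans $\mf h^*$ when the rank is at least $2$. Hence $(\Lambda|\beta)=0$.

\smallskip\noindent\emph{Step 3.} In type $A$, the conditions $\Lambda(h)=1$ and $\Lambda\perp\Phi_0$ say that $V$ is the standard module or its dual, so that $\mf g=\mf{sl}(V)$. In the other types $\Phi_0$ spans $\theta^\perp$, so $\Lambda=\frac\theta2$. This is a weight only in type $C_n$, $n\geq2$. There $\theta=2\epsilon_1$, $\mc W\Lambda=\{\pm\epsilon_i\}$ and $\Phi_1=\{\epsilon_1\pm\epsilon_j\}_{j\geq2}$. Up to the common factor $(\epsilon_1|\epsilon_1)$, we find
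$$
b_0(\pm\epsilon_1)=n-1\,,\qquad b_0(\pm\epsilon_2)=2n-1\,.
$$
An affine extension of $b_0$ would take both of these values at $0$. So type $C_n$ is excluded, and (iii) holds. \qed

\section{Two examples}\label{sec:8}

\subsection{The adjoint representation of $\mf{sl}_2$}

Let $f\neq0$, normalize the form by $(e|f)=1$, and take the basis $v,Fv,F^2v$ of $V$, where $v$ is a highest weight vector. Then
$$
\widetilde E=\begin{pmatrix}h&2f&0\\1&-2&2f\\0&1&-h-2\end{pmatrix},\qquad L(z)=(z-2)\big(z^2-2z-4w(f)\big)\,,
$$
where $w(f)=(f+\frac14h^2+\frac12h)\bar1$. Equation \eqref{eq:main} holds with $R=\diag(-2,0,-2)$. On the other hand, for $c\in\mb C$ and any Premet map $w'$,
$$
|z+c+X(w')|=(z+c)\big((z+c)^2-4w'(f)\big)\,.
$$
If this were $L(z)$, the constant root would give $c=-2$, while the coefficient of $z^2$ would give $3c=-4$. So no scalar correction exists, in agreement with Theorem \ref{thm:sharp}.

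\subsection{The partition $(2,1)$ of $3$}

For the solution $w_0$ we have $W_{12}(z)=b$, $W_{21}(z)=c$ and $W_{22}(z)=z+a$ with $a,b,c\in W$. The explicit formulas in the last section of \cite{DSFV20} show that $[a,b]=b$. Therefore
$$
L(z)=W_{11}(z)-b\,(z+a)^{-1}c=W_{11}(z)-(z+a-1)^{-1}bc\,.
$$
By Theorem \ref{thm:A}(b), the filtered solutions for the Dynkin grading are obtained by replacing $(b,c)$ with $(tb,t^{-1}c)$, $t\in\mb C^\times$. The second expression for $L(z)$ gives one more solution, with $(a,b,c)$ replaced by $(a-1,1,bc)$. So the assumption that $w$ is filtered cannot be removed from Theorem \ref{thm:A}(b).

\end{document}
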